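\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\cts}{\mathcal{C}}
\newcommand{\poly}{\mathscr{P}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Unions of two totally real manifolds]{Polynomial hulls, polynomial approximation, and unions of two totally real manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic strip, polynomial approximation, polynomially convex, totally real}
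\subjclass[2020]{Primary 32E20, 32E30, 46J10}

\begin{abstract}
Suppose that two totally real $\cts^1$ submanifolds of $\C^n$ meet at a point. What is the polynomial hull of a small compact subset $K$ of their union, and which functions on $K$ are uniform limits of polynomials? We answer both questions with no assumption on how the manifolds meet. The hull is obtained by adding to $K$ the bounded holomorphic strips that have one edge on each manifold. A continuous function is a limit of polynomials exactly when it extends holomorphically to each of these strips. The strips correspond to bounded orbits of a vector field on $\R^n$, and this gives a necessary and sufficient condition for local polynomial convexity, extending Weinstock's theorem on transverse planes. We apply it to de Paepe's problem on the algebra generated by $z^2$ and $\bar z^2+g(z)$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

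This paper answers the following question: what is the polynomial hull of the union of two totally real manifolds near a point where they meet? For a compact set $K\subset\C^n$, the {\bf polynomial hull} $\widehat K$ is the set of $z$ such that $|P(z)|\le\sup_K|P|$ for all holomorphic polynomials $P$. We write $\poly(K)$ for the closure of the polynomials in $\cts(K)$. The set $K$ is {\bf polynomially convex} if $\widehat K=K$, which is necessary for $\poly(K)=\cts(K)$. A set is {\bf locally polynomially convex} at $p$ if its intersection with some closed ball centered at $p$ is compact and polynomially convex. A submanifold is {\bf totally real} if none of its tangent spaces contains a complex line.
\smallskip

One totally real manifold is always locally polynomially convex. For two transverse planes, Weinstock \cite{We} proved that $\R^n\cup(A+iI)\R^n$ is polynomially convex if and only if the real matrix $A$ has no purely imaginary eigenvalue of modulus greater than $1$. Two transverse manifolds whose tangent planes pass this test have a locally polynomially convex union. This is due to Gorai \cite{G1} for $n=2$ and to Shafikov and Sukhov \cite{SS} in general; see also \cite{G2}. The tangent planes do not decide the matter in other cases; see \cite[Example 5]{We} and \cite[Theorem 1.4]{G1}. For non-transverse surfaces in $\C^2$, there are sufficient conditions and examples due to Nguyen Quang Dieu \cite{D1,D2} and Gorai \cite{G1}. To our knowledge, no general criterion and no general description of the hull have been given, even for real-analytic surfaces.
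\smallskip

Our first theorem needs one definition. Let
\[
S:=\{\zt=s+it:\ s\in\R,\ |t|<1\}.
\]
A {\bf strip attached to} a pair $(X_+,X_-)$ of subsets of $\C^n$ is a bounded continuous map $u:\Sbar\to\C^n$, holomorphic in $S$, with $u(\R\pm i)\subset X_\pm$. Annuli and discs with two corners give examples. We write $H^\infty(\partial S)$ for the boundary values of the bounded holomorphic functions on $S$.

\begin{theorem}\label{T:local}
Let $M_+$ and $M_-$ be totally real $\cts^1$ submanifolds of $\C^n$, of any dimensions, and let $p\in M_+\cap M_-$. There is a ball $\mathbb B$ centered at $p$ such that the following hold for all compact sets $K_\pm\subset M_\pm\cap\mathbb B$, where $K:=K_+\cup K_-$.
\begin{itemize}
\item[(a)] $\widehat K$ is the union of $K$ and the images of the strips attached to $(K_+,K_-)$.
\item[(b)] A function $f\in\cts(K)$ belongs to $\poly(K)$ if and only if $f\circ u\in H^\infty(\partial S)$ for every strip $u$ attached to $(K_+,K_-)$.
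\item[(c)] The following are equivalent: $K$ is polynomially convex; $\poly(K)=\cts(K)$; every strip attached to $(K_+,K_-)$ is constant.
\end{itemize}
\end{theorem}

The manifolds may be tangent to infinite order, and their intersection need not be a manifold. We deduce the theorem from a global one. For $\phi:\R^n\to\R^n$, put $\Gamma(\phi):=\{x+i\phi(x):x\in\R^n\}$.

\begin{theorem}\label{T:global}
Let $\phi_\pm:\R^n\to\R^n$ have Lipschitz constants less than $1$, let $\alpha\in(-\pi/4,\pi/4)$, and put $M_\pm:=e^{\pm i\alpha}\Gamma(\phi_\pm)$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{T:local} hold for all compact sets $K_\pm\subset M_\pm$.
\end{theorem}

The Lipschitz bound is sharp, since the graph of $\phi(x)=(-x_2,x_1)$ is a complex line.
\smallskip

The second aim of the paper is to decide when nonconstant strips exist. Let $L_\pm$ be $n$-dimensional totally real subspaces of $\C^n$, let $\sigma_\pm$ be the antilinear involution that fixes $L_\pm$, and put $\tau:=\sigma_+\sigma_-$. Let $d(L_+,L_-)$ be the number of positive real eigenvalues of $\tau$, counted with algebraic multiplicity. For Weinstock's planes $\tau=(A+iI)(A-iI)^{-1}$, so his condition says that $d=0$.

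\begin{theorem}\label{T:flow}
Let $M_\pm$ be $n$-dimensional totally real $\cts^1$ submanifolds of $\C^n$ through $0$, and put $d:=d(T_0M_+,T_0M_-)$. There is a $\cts^1$ vector field $V$ on $\R^n$, with $V(0)=0$, that has the following properties.
\begin{itemize}
\item[(a)] $M_+\cup M_-$ is locally polynomially convex at $0$ if and only if some neighbourhood of $0\in\R^n$ contains no nonconstant complete orbit of $V$.
\item[(b)] The germs at $0$ of $V^{-1}\{0\}$ and $M_+\cap M_-$ are homeomorphic. The matrix $\exp(4i\,DV(0))$ is similar to $\tau$, and $DV(0)$ has exactly $d$ eigenvalues on the imaginary axis.
\item[(c)] If $M_\pm=\Gamma(\phi_\pm)$ near $0$ and $D\phi_\pm(0)=0$, then
\[
V(x)=v(x)+o(|v(x)|)\quad\text{as }x\to0,\qquad\text{where }v:=\tfrac12(\phi_+-\phi_-).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:cases}
\begin{itemize}
\item[(a)] If $d(L_+,L_-)=0$, there is a $\delta>0$ with the following property. If two maps $L_\pm\to iL_\pm$ vanish at $0$ and have Lipschitz constants at most $\delta$, then $\poly(K)=\cts(K)$ for every compact subset $K$ of the union of their graphs.
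\item[(b)] In Theorem \ref{T:flow}, let $d=1$. Then $M_+\cup M_-$ is locally polynomially convex at $0$ if and only if $0$ has arbitrarily small connected neighbourhoods in $M_+\cap M_-$.
\item[(c)] In Theorem \ref{T:flow}, let $n=2$ and let $0$ be isolated in $M_+\cap M_-$. Then local polynomial convexity fails at $0$ if and only if every neighbourhood of $0$ contains a nonconstant attached strip that is either periodic (an annulus) or tends to $0$ at both ends (a disc).
\end{itemize}
\end{corollary}

Alagandala and Gorai \cite{AG} proved the polynomial convexity in (a) for $n=2$ and left the case $n\ge3$ open. Part (b) covers surfaces in $\C^2$ whose tangent planes meet in a line $\ell$ with $\C\ell\not\subset T_0M_++T_0M_-$. That case is treated in \cite[Theorem 1.5]{G1} under the extra assumption that both surfaces lie in the hyperplane $T_0M_++T_0M_-$.
\smallskip

Tangent pairs arise in a problem of de Paepe. For a closed disc $D$ centered at $0\in\C$, let $[z^2,F]_D$ be the closed unital algebra generated by $z^2$ and $F$. If $F$ behaves like $\bar z^2$ near $0$, is $[z^2,F]_D=\cts(D)$ for small $D$? The known positive results rest on finding a polynomial to which Kallin's lemma applies; see \cite{dP,PW}. O'Farrell and Sanabria-Garc\'ia \cite{OS} used complex dynamics to show that the answer is negative when $F=\bar z^2+a_3\bar z^3+\cdots$ is antiholomorphic, has real coefficients, and is not even.

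Let $F(z)=\bar z^2+g(z)$, where $g$ is of class $\cts^1$ near $0$, $g(0)=0$ and $|\nabla g(z)|=o(|z|)$. Assume that $F(z)\ne F(-z)$ for small $z\neq0$, and that for some continuous $\beta:\R\to\R$,
\begin{equation}\label{E:beta}
\frac{z^2\{F(z)-F(-z)\}}{|z^2\{F(z)-F(-z)\}|}\longrightarrow e^{i\beta(\theta)}
\quad\text{uniformly in $\theta$ as $r\to0$, where }z=re^{i\theta}.
\end{equation}
This holds if the odd part of $g$ has a homogeneous leading term $g_0$ with no zeros on the unit circle. In that case $\beta(\theta)=2\theta+\arg g_0(e^{i\theta})$. We say that $\beta$ has a {\bf descent} if
\[
\beta(\theta_1)\ge(m+\tfrac12)\pi\quad\text{and}\quad\beta(\theta_2)\le(m-\tfrac12)\pi
\]
for some $\theta_1<\theta_2$ and some integer $m$. The descent is {\bf strict} if both inequalities are strict.

\begin{theorem}\label{T:dP}
Let $F$ and $\beta$ be as above.
\begin{itemize}
\item[(a)] If $\beta$ has no descent, then $[z^2,F]_D=\cts(D)$ for all small $D$.
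\item[(b)] If $\beta$ has a strict descent, then for every $D$ the set $\{(z^2,F(z)):z\in D\}$ is not polynomially convex, and $[z^2,F]_D\ne\cts(D)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} For $F=\bar z^2+a\bar z^3+bz^3$ with $a,b\in\C$, the theorem gives approximation when $|b|>|a|$ and a nontrivial hull when $|b|<|a|$. It makes no claim when $\beta$ has a descent but no strict one, or when \eqref{E:beta} fails. In those cases the criterion of Theorem \ref{T:flow}(a) still applies; see Step I in \S\ref{S:dP}.

\section{Some remarks on the proofs}\label{S:tools}

This section records three results that we quote, and outlines the argument. We write $\mathbb D$ for the unit disc.

\begin{lemma}[Poletsky \cite{Po}]\label{L:Pol}
Let $K\subset\C^n$ be compact and let $z\in\widehat K$. There are uniformly bounded holomorphic maps $h_j:\overline{\mathbb D}\to\C^n$ with $h_j(0)=z$ such that $\dist(h_j,K)\to0$ in measure on $\partial\mathbb D$.
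\end{lemma}

\begin{lemma}[see {\cite[\S18.1]{Er}}]\label{L:ML}
For $0<a<1$, the Mittag-Leffler function $E_a$ is entire, is real on $\R$, and has $E_a(0)=1$. If $a\pi/2<\vartheta<\pi$, then $|E_a(\lambda)|\le C/(1+|\lambda|)$ for $\vartheta\le|\arg\lambda|\le\pi$.
\end{lemma}

The third result is needed only for Theorem \ref{T:dP}.

\begin{lemma}[Kallin; see \cite{FS,dP}]\label{L:Kal}
Let $Y_1,Y_2\subset\C^n$ be compact, with $\poly(Y_j)=\cts(Y_j)$. Suppose that a polynomial $P$ maps $Y_1$ and $Y_2$ into two closed convex sectors that meet only at their common vertex $0$, and that the zero set of $P$ in $Y_1\cup Y_2$ is $Y_1\cap Y_2$. Then $\poly(Y_1\cup Y_2)=\cts(Y_1\cup Y_2)$.
\end{lemma}

The proof of Theorem \ref{T:global} has three parts.
\begin{itemize}
\item In \S\ref{S:strips} we solve Bishop's equation \cite{Bi} on $S$. The solutions are parametrized by $\R^n$, and translation in $S$ acts on them as a flow. They sweep out Lipschitz graphs $M_t$ that join $M_-$ to $M_+$.
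\item We convolve a measure annihilating $\poly(K)$ with an entire kernel, and move the result from $M_+$ to $M_-$ through the graphs $M_t$. This shows that the measure is carried by the edges of attached strips, and gives (b).
\item We show that Poletsky's discs are close to discs that factor through strips, which gives (a).
\end{itemize}

Several of these ingredients have precedents. Wermer \cite{Wer} studied annihilating measures by means of a quadratic expression with values in a half-plane, and Bharali \cite{Bh} allowed sectors of opening greater than $\pi$. We need such wide sectors too. For that reason Lemma \ref{L:ML} replaces the Gaussian kernel of Baouendi and Treves \cite{BT}. The measures that arise are analytic along a flow in the sense of Forelli \cite{Fo}. The relation between thin strips and flow lines is familiar from Floer's work \cite{Fl}, and the reduction of an elliptic problem on a strip to an ordinary differential equation goes back to Kirchg\"assner \cite{Ki}. The passage from $[z^2,F]_D$ to a pair of surfaces is de Paepe's; see \cite{dP,PW}.

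\section{A flow on the space of strips}\label{S:strips}

In this section and the next, $M_\pm$ and $\alpha$ are as in Theorem \ref{T:global}, and $k\in(0,1)$ is a Lipschitz constant for both $\phi_\pm$. Put $q(w):=w_1^2+\dots+w_n^2$ and $\kappa:=(1-k^2)/(1+k^2)$, and define
\[
\cone:=\{w\in\C^n:|\im w|\le k|\re w|\}=\{w\in\C^n:\re q(w)\ge\kappa|w|^2\}.
\]
A map $\phi$ is $k$-Lipschitz exactly when all differences of points of $\Gamma(\phi)$ lie in $\cone$. Since $|q(w)|\le|w|^2$,
\begin{equation}\label{E:sector}
|\arg q(w)|\le\gamma:=\arccos\kappa<\pi/2\qquad\forall w\in\cone\setminus\{0\}.
\end{equation}

If $\Omega$ is a disc or a strip, $H^2(\Omega)$ denotes the holomorphic maps $W:\Omega\to\C^n$ for which $|W|^2$ has a harmonic majorant. Let $\omega_\zt$ be harmonic measure at $\zt$. On $S$, norms are taken in $L^2(\omega_0)$ unless we say otherwise. For $0\le c<\pi/2$, the harmonic function $\re\cosh c\zt$ is at least $\cos c\,\cosh cs$ on $\Sbar$. Hence
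\begin{equation}\label{E:exp}
\sup_{|t|<1}\int_{\partial S}e^{c|s|}\,d\omega_{it}<\infty\qquad(0\le c<\pi/2),
\end{equation}
and $H^2(S)$ contains every holomorphic map that is $O(e^{c|s|})$ with $c<\pi/4$. The following lemma is used throughout the paper.

\begin{lemma}\label{L:key}
Let $W\in H^2(\Omega)$ and $\zt_0\in\Omega$, and take norms in $L^2(\omega_{\zt_0})$.
\begin{itemize}
\item[(i)] We have $\|W\|\le\frac4{1-k}\big(|\re W(\zt_0)|+\|\dist(W,\cone)\|\big)$.
\item[(ii)] If $W\in\cone$ a.e. on $\partial\Omega$, then $W(\zt_0)\in\cone$ and $|W(\zt_0)|^2\ge\kappa\|W\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Harmonic conjugation has norm $1$ on $L^2$, so $\|\re W\|\le|\re W(\zt_0)|+\|\im W\|$. On the boundary, $|\im W|\le k|\re W|+2\dist(W,\cone)$. These two inequalities give (i). For (ii), note that $q(W)\in H^1$, so
\[
|W(\zt_0)|^2\ge\re q(W(\zt_0))=\int\re q(W)\,d\omega_{\zt_0}\ge\kappa\|W\|^2\ge\kappa|W(\zt_0)|^2.\qedhere
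\]
\end{proof}

Call a holomorphic map $u:S\to\C^n$ {\bf admissible} if $e^{-\alpha\zt}u\in H^2(S)$ and the boundary values of $u$ lie in $M_\pm$ a.e. on $\R\pm i$. Since $|\alpha|<\pi/4$, every strip attached to $(M_+,M_-)$ is admissible. Real translates of admissible maps are admissible.

\begin{proposition}\label{P:strips}
For each $x\in\R^n$ there is exactly one admissible map $u_x$ with $\re u_x(0)=x$. These maps have the following properties.
\begin{itemize}
\item[(a)] The vector field $V(x):=\re u_x'(0)$ is Lipschitz. Its flow $\psi_s$ satisfies $u_x(\zt+s)=u_{\psi_s(x)}(\zt)$.
\item[(b)] For $\zt=s+it\in S$, the map $x\mapsto u_x(\zt)$ is an orientation-preserving bi-Lipschitz map onto a graph $M_t=e^{i\alpha t}\Gamma(\phi_t)$, where $\phi_t$ is $k$-Lipschitz.
\item[(c)] The map $(x,\zt)\mapsto u_x(\zt)$ extends continuously to $\R^n\times\Sbar$, and
\[
|x|\le C(1+|u_x(it)|)\qquad\forall x\in\R^n,\ \forall t\in[-1,1].
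\]
\item[(d)] The map $u_x$ is constant if and only if $V(x)=0$. Otherwise, $u_x(S)$ is disjoint from $M_+\cup M_-$.
\item[(e)] As $t\to\pm1$, $\dist(z,M_t)\to0$ uniformly for $z$ in compact subsets of $M_\pm$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $U:=e^{-\alpha\zt}u$ and $X:=\re U|_{\partial S}$. The boundary condition says that $\im U=N(X)$, where
\[
N(X)(s\pm i):=e^{-\alpha s}\phi_\pm\big(e^{\alpha s}X(s\pm i)\big).
\]
By \eqref{E:exp}, $N$ maps $L^2(\omega_0;\R^n)$ to itself, and it is $k$-Lipschitz. Let $\mathcal H$ be harmonic conjugation, normalized to vanish at $0$. The admissible maps with $\re u(0)=x$ correspond to the solutions of
\begin{equation}\label{E:Bishop}
X=x-\mathcal HN(X).
\end{equation}
This equation has a unique solution, by the contraction principle. The map $W_{x,y}:=e^{-\alpha\zt}(u_x-u_y)$ has boundary values in $\cone$, so Lemma \ref{L:key}(i) gives
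\begin{equation}\label{E:lip}
\|W_{x,y}\|\le C|x-y|.
\end{equation}

(a) The field $V$ is Lipschitz by \eqref{E:lip} and the Cauchy estimates. By uniqueness, $u_x(\cdot+s)=u_{\psi_s(x)}$ with $\psi_s(x):=\re u_x(s)$. Differentiating gives $\partial_s\psi_s(x)=V(\psi_s(x))$.
\smallskip

(b) By Lemma \ref{L:key}(ii), $W_{x,y}(\zt)\in\cone$. By the same lemma, Harnack's inequality and \eqref{E:lip}, $|W_{x,y}(\zt)|$ is comparable to $|x-y|$, locally uniformly in $\zt$. Hence $x\mapsto\re(e^{-i\alpha t}u_x(\zt))$ is a bi-Lipschitz map of $\R^n$ into itself. Its image is closed, and it is open by invariance of domain, so the map is onto. It depends continuously on $\zt$ and is the identity for $\zt=0$, so it preserves orientation. Thus the points $u_x(\zt)$ form a graph of the stated kind. By (a), this graph does not depend on $s$.
\smallskip

(c) Apply \eqref{E:lip} with $y=\psi_s(x)$, divide by $|s|$, and let $s\to0$. We get
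\begin{equation}\label{E:der}
\|e^{-\alpha\zt}u_x'\|\le C|V(x)|.
\end{equation}
Since $d\omega_{it}/d\omega_0\le C/(1-|t|)$, it follows that $|u_x'(it)|\le C|V(x)|(1-|t|)^{-1/2}$. Therefore
\begin{equation}\label{E:holder}
|u_x(it)-u_x(it')|\le C(1+|x|)\,|t-t'|^{1/2}.
\end{equation}
Together with (a), this gives the continuous extension.

Now let $x\neq0$ and $Q:=q(W_{x,0})$. By Lemma \ref{L:key}(ii) and \eqref{E:sector}, $Q$ has no zeros, $|Q(0)|\ge\kappa|x|^2$, and $Q^{\pi/(2\gamma)}$ has nonnegative real part. The Schwarz lemma gives $|Q(it)|\ge c(1-|t|)^{2\gamma/\pi}|Q(0)|$, with $c>0$ independent of $x$ and $t$. Hence
\[
|u_x(it)-u_0(it)|\ge c'(1-|t|)^{\gamma/\pi}|x|.
\]
This proves the required bound for $|t|\le1-\delta$, for any fixed $\delta>0$. For $1-\delta\le|t|\le1$, we combine it with \eqref{E:holder} to get
\[
|u_x(it)|\ge(c'\delta^{\gamma/\pi}-C\delta^{1/2})|x|-C.
\]
Since $\gamma/\pi<1/2$, the coefficient of $|x|$ is positive for small $\delta$.
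\smallskip

(d) The first assertion follows from \eqref{E:der}. Suppose that $z=u_x(s+it)\in M_+$ with $|t|<1$. Let $\Omega:=\{t<\im\zt<1\}$ and $\zt_0:=i(1+t)/2$. By (b), there is a $y$ such that $W:=e^{-\alpha\zt}(u_y-z)$ has $\re W(\zt_0)=0$. Since $z\in M_t\cap M_+$, we have $W\in\cone$ on both edges of $\Omega$. Lemma \ref{L:key}(i) gives $W=0$, so $u_y\equiv z$. Then $x=y$ by the injectivity in (b), and $u_x$ is constant. The case $z\in M_-$ is the same.
\smallskip

(e) Let $z=e^{i\alpha}(\xi+i\phi_+(\xi))$, and write $z_t:=e^{i\alpha t}(\xi+i\phi_t(\xi))=u_{x_t}(it)$. The points $z_t$ are bounded, because $\phi_t$ is $k$-Lipschitz and $M_t$ contains the bounded point $u_0(it)$. By (c), the $x_t$ are bounded. So every limit point of $z_t$ as $t\to1$ lies in $M_+$, and it must be $z$. The functions $\dist(\cdot,M_t)$ are $1$-Lipschitz, so the convergence is locally uniform. The same argument applies to $M_-$.
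\end{proof}

By (a) and (c), $u_x$ is bounded exactly when the orbit of $x$ is bounded. For compact sets $K_\pm\subset M_\pm$, define
\[
\Lambda:=\{x\in\R^n:u_x(\R\pm i)\subset K_\pm\ \text{for both signs}\}.
\]
This set is compact and invariant under the flow. The strips attached to $(K_+,K_-)$ are exactly the maps $u_x$ with $x\in\Lambda$.

\section{The proof of Theorem \ref{T:global}}\label{S:global}

We first construct the kernel. Let $\cone^*:=\bigcup_{|t|\le1}e^{i\alpha t}\cone$. On $\cone^*\setminus\{0\}$ we have $|q(w)|\ge\kappa|w|^2$ and $|\arg q(w)|\le2|\alpha|+\gamma<\pi$. Choose $a\in(0,1)$ with $a\pi/2<\pi-2|\alpha|-\gamma$, and put
\[
\Phi(w):=c\,E_a(-q(w))^{2n},\qquad\Phi_\eps(w):=\eps^{-n}\Phi(w/\eps).
\]
By Lemma \ref{L:ML}, for each $R>0$,
\begin{equation}\label{E:decay}
|\Phi(w)|\le C_R(1+|w|)^{-4n}\qquad\text{whenever }\dist(w,\cone^*)\le R.
\end{equation}
We choose $c>0$ so that $\int_{\R^n}\Phi\,dx=1$. Write $dw:=dw_1\wedge\dots\wedge dw_n$.

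\begin{lemma}\label{L:kernel}
Let $\Sigma=e^{i\alpha t}\Gamma(\phi)$, where $|t|\le1$ and $\phi$ is $k$-Lipschitz. If $\dist(z,\Sigma)\le\eps$, then for all $r\ge0$,
\[
\int_\Sigma\Phi_\eps(w-z)\,dw=1,\qquad
\int_{\Sigma\cap\{|w-z|\ge r\}}|\Phi_\eps(w-z)|\,|dw|\le\frac C{1+r/\eps}.
\]
The constant $C$ depends only on $n$, $k$ and $\Phi$.
\end{lemma}

\begin{proof}
Translates and dilates of $\Sigma$ are graphs of the same kind, so we may take $z=0$ and $\eps=1$. Then $\Sigma$ lies within distance $1$ of $\cone^*$. In the parameter $\xi\in\R^n$ we have $|w|\ge|\xi|$ and $|dw|\le2^nd\xi$. The inequality now follows from \eqref{E:decay}.

For the identity, apply Stokes' theorem to the closed form $\Phi\,dw$ on the homotopy $e^{i\lambda\alpha t}\Gamma(\lambda\phi)$, $0\le\lambda\le1$, restricted to $|\xi|\le r$. The homotopy stays within a bounded distance of $\cone^*$. Its lateral boundary has volume $O(r^n)$, so by \eqref{E:decay} the contribution of that boundary tends to $0$ as $r\to\infty$.
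\end{proof}

\noindent{\bf The proof of (b).} The condition on $f$ is necessary by the maximum principle. For sufficiency, let $f$ satisfy the condition, and let $\mu$ be a measure on $K$ that annihilates $\poly(K)$. By the Hahn--Banach theorem, it is enough to show that $\int f\,d\mu=0$. Write $\mu=\mu_++\mu_-$, with $\mu_\pm$ supported in $K_\pm$. Since $\mu$ annihilates entire functions,
\begin{equation}\label{E:g}
g_\eps(w):=\int\Phi_\eps(w-z)\,d\mu_+(z)=-\int\Phi_\eps(w-z)\,d\mu_-(z).
\end{equation}
The function $g_\eps$ is entire. We abbreviate $b_t(x):=u_x(it)$.
\smallskip

\noindent{\bf Step I:} {\em We pull the form $g_\eps\,dw$ back to the parameter space.}

For $\zt=s+it\in S$, let $\nu^\eps_\zt$ be the measure on $\R^n$ that corresponds to $g_\eps\,dw|_{M_t}$ under the map $x\mapsto u_x(\zt)$. By Proposition \ref{P:strips}(b),
\[
d\nu^\eps_\zt(x)=g_\eps(u_x(\zt))\,\det\big(D_xu_x(\zt)\big)\,dx.
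\]
By \eqref{E:lip}, $x\mapsto e^{-\alpha\zt}u_x$ is a Lipschitz map into the Hilbert space $H^2(S)$, so it is differentiable a.e. Hence, for a.e. $x$, the density above is holomorphic in $\zt$. It is also locally bounded in $(x,\zt)$. So $\nu_\zt^\eps(\varphi)$ is holomorphic in $\zt$ for every $\varphi\in\cts_c(\R^n)$.

For fixed $\eps$, the norms $\|\nu^\eps_\zt\|$ are bounded on $S$. This follows from \eqref{E:decay}, since the distances from points of $K$ to the graphs $M_t$ are bounded. Proposition \ref{P:strips}(a) gives
\begin{equation}\label{E:equiv}
\nu^\eps_{\zt+s}(\varphi\circ\psi_s)=\nu^\eps_\zt(\varphi)\qquad\forall s\in\R.
\end{equation}

\noindent{\bf Step II:} {\em We show that there are measures $\nu_\zt$ on $\R^n$, for $\zt\in\Sbar$, such that:
\begin{itemize}
\item the $\nu_\zt$ are bounded in norm and satisfy \eqref{E:equiv};
\item for each $\varphi\in\cts_c(\R^n)$, the function $\nu_\zt(\varphi)$ is continuous on $\Sbar$ and holomorphic on $S$;
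\item $\nu_{\pm i}$ is supported in $b_{\pm1}^{-1}(K_\pm)$, and its image under $b_{\pm1}$ is $\pm\mu_\pm$.
\end{itemize}}

By Proposition \ref{P:strips}(e), we can choose $t_\eps\in(1-\eps,1)$ such that $K_\pm$ lies within distance $\eps$ of $M_{\pm t_\eps}$. Consider the measures $g_\eps\,dw|_{M_{\pm t_\eps}}$. Use the first formula in \eqref{E:g} for the upper sign and the second for the lower sign. Lemma \ref{L:kernel} shows that these measures are bounded in norm independently of $\eps$. It also shows that their mass outside any neighbourhood of $K_\pm$ tends to $0$, and that they converge weakly to $\pm\mu_\pm$.

By Proposition \ref{P:strips}(c), the measures $\nu^\eps_{\pm it_\eps}$ therefore form a bounded, tight family. Let $\eps\to0$ along a sequence for which they converge weakly, and call the limits $\nu_{\pm i}$. Since $b_{\pm t_\eps}\to b_{\pm1}$ locally uniformly, the third property holds.

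Fix $\varphi\in\cts_c(\R^n)$. The function $\zt\mapsto\nu^\eps_{t_\eps\zt}(\varphi)$ is bounded and continuous on $\Sbar$, and holomorphic on $S$. So it is the Poisson integral of its boundary values. By \eqref{E:equiv}, its value at $s\pm i$ is $\nu^\eps_{\pm it_\eps}(\varphi\circ\psi_{-t_\eps s})$. These values are bounded by $C\sup|\varphi|$, independently of $\eps$, and they converge to
\begin{equation}\label{E:bv}
\nu_{s\pm i}(\varphi):=\nu_{\pm i}(\varphi\circ\psi_{-s}).
\end{equation}
Define $\nu_\zt(\varphi)$ to be the Poisson integral of the bounded continuous function \eqref{E:bv}. It is a bounded pointwise limit of holomorphic functions, so it is holomorphic. The other properties follow from \eqref{E:bv}.
\smallskip

\noindent{\bf Step III:} {\em We show that every $\nu_\zt$ is supported in $\Lambda$, and that $\int f\,d\mu=0$.}

Let $x\notin\Lambda$. For some $s_0$ and some choice of sign, $b_{\pm1}(\psi_{s_0}(x))\notin K_\pm$. Let $\varphi$ be supported in a small neighbourhood of $x$. For $s$ near $s_0$, the set $\psi_s(\supp\varphi)$ misses $b_{\pm1}^{-1}(K_\pm)$, so $\nu_{s\pm i}(\varphi)=0$ by \eqref{E:bv}. A bounded holomorphic function that vanishes on a boundary interval vanishes identically. Hence $\nu_\zt(\varphi)=0$ for all $\zt$.

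For $x\in\Lambda$, let $\tilde f(x,\cdot)$ be the Poisson integral of $f\circ u_x|_{\partial S}$. It is holomorphic by our hypothesis on $f$. Since $\Lambda$ is compact, $\zt\mapsto\tilde f(\cdot,\zt)$ is the Poisson integral of a bounded continuous $\cts(\Lambda)$-valued function. So it is continuous on $\Sbar$ and holomorphic on $S$, with values in $\cts(\Lambda)$. It follows that
\[
I(\zt):=\int_\Lambda\tilde f(x,\zt)\,d\nu_\zt(x)
\]
is continuous on $\Sbar$ and holomorphic on $S$.

We have $\tilde f(x,\zt+s)=\tilde f(\psi_s(x),\zt)$. By \eqref{E:equiv}, $I(\zt+s)=I(\zt)$ for all real $s$, so $I$ is constant. Finally, $I(\pm i)=\pm\int f\,d\mu_\pm$. Therefore $\int f\,d\mu=I(i)-I(-i)=0$.\qed
\medskip

\noindent{\bf The proof of (a).} Attached strips lie in $\widehat K$ by the maximum principle. If $K_+$ or $K_-$ is empty, then (b) gives $\poly(K)=\cts(K)$, so $\widehat K=K$. Assume that both are nonempty. Let $z\in\widehat K$, and take discs $h_j$ as in Lemma \ref{L:Pol}.

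Partition $\partial\mathbb D$ into measurable sets $E_j^+$ and $E_j^-$ so that the function
\[
\eta_j:=\dist(h_j,K_\pm)\quad\text{on }E_j^\pm
\]
tends to $0$ in measure. The $\eta_j$ are uniformly bounded. After a change on a set of measure less than $1/j$, both $E_j^\pm$ have positive measure.

Let $\chi_j:\mathbb D\to S$ be the holomorphic function with $\re\chi_j(0)=0$ whose imaginary part has boundary values $\pm1$ on $E_j^\pm$. Write $\chi_j(0)=it_j$. The boundary values of $\chi_j$ lie in $\partial S$ a.e. By the mean value property, they carry normalized arc length to $\omega_{it_j}$.

By Proposition \ref{P:strips}(b), we can choose $x_j$ so that
\[
W_j:=e^{-\alpha\chi_j}\,(h_j-u_{x_j}\circ\chi_j)\in H^2(\mathbb D)
\]
satisfies $\re W_j(0)=0$. On $E_j^\pm$, the point $u_{x_j}\circ\chi_j$ lies in $M_\pm$, and $h_j$ is within $\eta_j$ of $M_\pm$. Hence $\dist(W_j,\cone)\le|e^{-\alpha\chi_j}|\,\eta_j$ on $\partial\mathbb D$. By \eqref{E:exp}, the functions $e^{-\alpha\chi_j}$ are bounded in $L^r$ for some $r>2$. H\"older's inequality and Lemma \ref{L:key}(i) now give $\|W_j\|\to0$.

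In particular, $u_{x_j}(it_j)\to z$. By Proposition \ref{P:strips}(c), we may assume that $x_j\to x$ and $t_j\to t\in[-1,1]$, and then $z=u_x(it)$. For $\zt\in\R\pm i$, put $\Delta(y,\zt):=\dist(u_y(\zt),K_\pm)$. This is a continuous function, and
\[
\Big(\int_{\partial S}e^{-2\alpha s}\Delta(x_j,\zt)^2\,d\omega_{it_j}\Big)^{1/2}\le\|W_j\|+\|e^{-\alpha\chi_j}\eta_j\|\longrightarrow0.
\]
If $t=\pm1$, then $\omega_{it_j}$ tends to the point mass at $\pm i$. So $\Delta(x,\pm i)=0$, which means that $z\in K$. If $|t|<1$, then $\omega_{it_j}\to\omega_{it}$, whose support is all of $\partial S$. So $\Delta(x,\cdot)\equiv0$, which means that $x\in\Lambda$. In that case $z$ lies on the attached strip $u_x$.\qed
\medskip

\noindent{\bf The proof of (c).} If all attached strips are constant, then $\poly(K)=\cts(K)$ by (b). This implies that $K$ is polynomially convex. If there is a nonconstant attached strip, its interior lies in $\widehat K\setminus K$ by Proposition \ref{P:strips}(d).\qed

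\section{The proofs of Theorems \ref{T:local} and \ref{T:flow}}\label{S:local}

The next lemma shows that Theorem \ref{T:global} covers every relative position of two tangent planes.

\begin{lemma}\label{L:normal}
Let $L_\pm$ be $n$-dimensional totally real subspaces of $\C^n$. There are linear coordinates, a number $\alpha\in(-\pi/4,\pi/4)$, and a real matrix $B$ with spectrum in $\{|\re\lambda-\alpha|<\pi/4\}$, such that $\tau=e^{4iB}$ and
\[
L_\pm=e^{\pm iB}\R^n=e^{\pm i\alpha}\Gamma(\pm T),\qquad\text{where }T:=\tan(B-\alpha I)\text{ and }\|T\|<1.
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in(-\pi/4,\pi/4)$ so that $\tau$ has no eigenvalue of argument $4\alpha+\pi$. Use the branch of the logarithm with $|\arg\lambda-4\alpha|<\pi$, and put $B:=(4i)^{-1}\log\tau$. This branch satisfies $\overline{\log(1/\bar\lambda)}=-\log\lambda$. Since $\sigma_-\tau\sigma_-=\tau^{-1}$, it follows that $B$ commutes with $\sigma_-$.

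So $B$ preserves the totally real space $L:=e^{iB}L_-$. Also $\sigma_+=e^{4iB}\sigma_-=e^{2iB}\sigma_-e^{-2iB}$, which gives $L_+=e^{iB}L$.

We have $|\tan\lambda|<1$ when $|\re\lambda|<\pi/4$, so $T$ has spectral radius less than $1$. Hence $\|T\|<1$ for a suitable inner product on $L$. Take an orthonormal basis of $L$ as the coordinate basis. Finally, $e^{\pm i(B-\alpha I)}=(I\pm iT)\cos(B-\alpha I)$, and the last factor is real and invertible.
\end{proof}

\noindent{\bf The proof of Theorem \ref{T:local}.} Take $p=0$. Near $0$, each $M_\pm$ is contained in an $n$-dimensional totally real $\cts^1$ manifold, obtained by adding a suitable real subspace. So we may assume that $\dim M_\pm=n$. In the coordinates of Lemma \ref{L:normal}, $M_\pm$ agrees near $0$ with $e^{\pm i\alpha}\Gamma(\phi_\pm)$, where
\begin{equation}\label{E:R}
\phi_\pm(x)=\pm Tx+R_\pm(x),\qquad R_\pm(0)=0,\quad DR_\pm(0)=0.
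\end{equation}
Multiply $R_\pm$ by a cut-off function at a small scale. Then $\phi_\pm$ is of class $\cts^1$ on $\R^n$ and has Lipschitz constant less than $1$. Now apply Theorem \ref{T:global}.\qed
\medskip

\noindent{\bf The proof of Theorem \ref{T:flow}.} Replace $M_\pm$ by the global graphs just constructed, and let $V$ be the field of Proposition \ref{P:strips}. In the situation of (c), we take $\alpha=0$ and $B=0$ and keep the given coordinates. Since $u_0\equiv0$, we have $V(0)=0$.

To see that $V\in\cts^1$, let $X_x$ be the solution of \eqref{E:Bishop}. Then
\[
X_x-X_y=(I+\mathcal HA_{x,y})^{-1}(x-y),
\]
where $A_{x,y}$ is multiplication by the matrix function
\[
\int_0^1D\phi_\pm\big(e^{\alpha s}(\lambda X_x+(1-\lambda)X_y)\big)\,d\lambda.
\]
This operator has norm at most $k$. By Proposition \ref{P:strips}(c) and dominated convergence, it depends continuously on $(x,y)$ in the strong operator topology. By the Neumann series, so does $(I+\mathcal HA_{x,y})^{-1}$. Thus $x\mapsto X_x$ is of class $\cts^1$. Since $V(x)$ is a bounded linear function of $X_x$, so is $V$.
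\smallskip

(a) If a strip $u_x$ lies in a small ball about $0$, so does the orbit $\psi_s(x)=\re u_x(s)$. Conversely, $u_x(s+it)=u_{\psi_s(x)}(it)$ is uniformly small when the orbit is small, by Proposition \ref{P:strips}(c). The strip is constant exactly when the orbit is. Now apply Theorem \ref{T:local}(c).
\smallskip

(b) By Proposition \ref{P:strips}(d), $z\mapsto\re z$ is a homeomorphism of $M_+\cap M_-$ onto $V^{-1}\{0\}$, with inverse $x\mapsto u_x(0)$.

To compute $V$, let $\ell$ be any map with $e^{-\alpha\zt}\ell\in H^2(S)$ and $\re\ell(0)=x$. Lemma \ref{L:key}(i), applied to $e^{-\alpha\zt}(u_x-\ell)$, gives
\begin{equation}\label{E:compare}
|V(x)-\re\ell'(0)|\le C\,\|e^{-\alpha s}\dist(\ell(s\pm i),M_\pm)\|.
\end{equation}
Take $\ell(\zt):=e^{\zt B}x$. Then $\ell(s\pm i)=e^{\pm i\alpha}(\xi\pm iT\xi)$, where $\xi:=\cos(B-\alpha I)e^{sB}x$. Also $e^{-\alpha s}|\xi|\le Ce^{c|s|}|x|$ for some $c<\pi/4$. So
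\begin{equation}\label{E:linear}
|V(x)-Bx|\le C\,\|e^{-\alpha s}R_\pm(\xi)\|.
\end{equation}
The right-hand side is $o(|x|)$, by \eqref{E:R}, \eqref{E:exp} and dominated convergence. Hence $DV(0)=B$. Each eigenvalue $\lambda$ of $B$ has $|\re\lambda|<\pi/2$, so $e^{4i\lambda}$ is positive exactly when $\re\lambda=0$.
\smallskip

(c) Take $\ell(\zt):=x+\frac i2(\phi_+(x)+\phi_-(x))+\zt v(x)$. Then $\ell(s\pm i)=x+sv(x)+i\phi_\pm(x)$, so
\[
\dist(\ell(s\pm i),M_\pm)\le|\phi_\pm(x+sv(x))-\phi_\pm(x)|.
\]
This is at most $k|s||v(x)|$. For each fixed $s$, it is $o(|v(x)|)$ as $x\to0$. Apply \eqref{E:compare} and dominated convergence.\qed
\medskip

\noindent{\bf The proof of Corollary \ref{C:cases}.} (a) Use the coordinates of Lemma \ref{L:normal}. For small $\delta$, the two graphs are $e^{\pm i\alpha}\Gamma(\pm T+R_\pm)$, where $R_\pm(0)=0$ and $R_\pm$ is $C\delta$-Lipschitz. The estimate \eqref{E:linear} did not use smoothness, and it gives $|V(x)-Bx|\le C\delta|x|$.

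Since $B$ has no eigenvalue on the imaginary axis, there is a real quadratic form $H$ whose derivative along $Bx$ is at least $|x|^2$. For small $\delta$, its derivative along $V$ is at least $|x|^2/2$. On a bounded orbit $x(s)$ we then have $\int|x(s)|^2ds<\infty$, so $x(s)\to0$ as $s\to\pm\infty$. Thus $H$ is constant on the orbit, and $x(s)\equiv0$. Apply Theorem \ref{T:global}.
\smallskip

(b) By the center manifold theorem \cite{Va}, there is a locally invariant arc through $0$ that contains all complete orbits, including the zeros of $V$, in a small neighbourhood of $0$. The nonconstant complete orbits in this arc are the zero-free open intervals that join two zeros. There are none near $0$ exactly when the zeros in some subarc about $0$ form a connected set. Now use Theorem \ref{T:flow}(a) and (b).
\smallskip

(c) The origin is an isolated zero of the planar field $V$. By the Poincar\'e--Bendixson theorem, a small closed disc that contains a nonconstant complete orbit also contains a periodic orbit or an orbit homoclinic to $0$. The corresponding strip is periodic, or tends to $0$ at both ends. The converse follows from Theorem \ref{T:local}(c).\qed

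\section{The proof of Theorem \ref{T:dP}}\label{S:dP}

Near $0$ we can write $F=f^2$, where $f:=\bar z\sqrt{1+g/\bar z^2}=\bar z+h$. Our hypotheses on $g$ give $h\in\cts^1$, $h(0)=0$ and $Dh(0)=0$. Define
\[
M_+:=\{w=\bar z+h(z)\},\qquad M_-:=\{w=\bar z-h(-z)\},
\]
and let $X_D:=\{(z^2,F(z)):z\in D\}$.
\smallskip

\noindent{\bf Step I:} {\em We reduce the theorem to a question about a planar vector field.}

Let $D$ be small, and let $Y$ be the part of $M_+\cup M_-$ that lies over $D$. The preimage of $X_D$ under $(z,w)\mapsto(z^2,w^2)$ is $Y\cup Y^*$, where $Y^*:=\{(z,-w):(z,w)\in Y\}$. We have $zw=|z|^2(1+o(1))$ on $Y$, and $zw=-|z|^2(1+o(1))$ on $Y^*$.

Suppose that $M_+\cup M_-$ is locally polynomially convex at $0$. For small $D$, Theorem \ref{T:local}(c) gives $\poly(Y)=\cts(Y)$. Lemma \ref{L:Kal}, with $P=zw$, gives $\poly(Y\cup Y^*)=\cts(Y\cup Y^*)$. Averaging the approximating polynomials over the maps $(z,w)\mapsto(\pm z,\pm w)$ gives $\poly(X_D)=\cts(X_D)$. Since $z^2$ and $F$ separate the points of $D$, we get $[z^2,F]_D=\cts(D)$.

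Suppose instead that $X_D$ is polynomially convex for some $D$. Then it is polynomially convex for all smaller $D$, and so is its preimage $Y\cup Y^*$. We have $\re zw\ge0$ on $\widehat Y$, and $\re zw<0$ on $Y^*\setminus\{0\}$. Hence $\widehat Y=Y$, and $M_+\cup M_-$ is locally polynomially convex at $0$.

So we must decide whether the field $V$ of the pair $M_\pm$ has small nonconstant complete orbits. Use the coordinates $(z,w)=(\xi_1+i\xi_2,\xi_1-i\xi_2)$. Identify $\re\xi$ and $\im\xi$, which lie in $\R^2$, with complex numbers $x$ and $y$. Then $z=x+iy$ and $\bar w=x-iy$. Thus
\[
M_+:\ y=\tfrac i2\overline{h(z)},\qquad M_-:\ y=-\tfrac i2\overline{h(-z)}.
\]
Both are graphs $y=\phi_\pm(x)$ with $D\phi_\pm(0)=0$.

Given $x$, let $z=x+o(|x|)$ be the first coordinate of the point of $M_+$ over $x$. Put $e:=\frac i2\overline{(h(z)+h(-z))}$. The point of $M_-$ with the same $z$ lies over $x+ie$ and has $y=\phi_+(x)-e$. Therefore $\phi_+(x)-\phi_-(x)=e\,(1+o(1))$. Moreover,
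\[
F(z)-F(-z)=\big(h(z)+h(-z)\big)\,2\bar z\,(1+o(1)).
\]
Theorem \ref{T:flow}(c) now gives
\[
\frac{V(x)}x=\frac{i\,\overline{z^2\{F(z)-F(-z)\}}}{8|z|^4}\,(1+o(1)).
\]
Write $x=e^{\rho+i\theta}$. By \eqref{E:beta}, after a change of time the orbits of $V$ near $0$ solve
\begin{equation}\label{E:sys}
\theta'=\cos\tilde\beta(\theta,\rho),\qquad\rho'=\sin\tilde\beta(\theta,\rho).
\end{equation}
Here $\tilde\beta$ is of class $\cts^1$, and $\tilde\beta(\theta,\rho)\to\beta(\theta)$ uniformly as $\rho\to-\infty$. The question is whether \eqref{E:sys} has complete orbits in every half-plane $\{\rho\le\rho_0\}$. Note also that, by \eqref{E:beta}, $\beta(\theta+\pi)-\beta(\theta)$ is a constant odd multiple of $\pi$.
\smallskip

\noindent{\bf Step II:} {\em We show that if such orbits exist, then $\beta$ has a descent.}

Take complete orbits with $\sup\rho\to-\infty$. Shift time so that $\rho(0)\ge\sup\rho-1$, subtract $\sup\rho$ from $\rho$, and reduce $\theta(0)$ modulo $2\pi$. The Arzel\`a--Ascoli theorem gives a solution on $\R$ of
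\[
\theta'=\cos\beta(\theta),\qquad\rho'=\sin\beta(\theta),\qquad\rho\le0.
\]
The function $\theta$ solves an autonomous scalar equation, so it is monotone. It is bounded, because $\cos\beta$ takes both signs on every interval of length $2\pi$. So it has limits $\theta_\pm$ at $\pm\infty$, and $\cos\beta(\theta_\pm)=0$. Since $\rho\le0$, we must have $\sin\beta(\theta_-)=1$ and $\sin\beta(\theta_+)=-1$.

Between $\theta_-$ and $\theta_+$, the function $\cos\beta$ does not change sign. So $\beta$ stays in one interval $[(m-\frac12)\pi,(m+\frac12)\pi]$. Here $m$ is even if $\theta_-<\theta_+$, and odd if $\theta_+<\theta_-$. In both cases $\beta$ equals $(m+\frac12)\pi$ at the smaller of $\theta_\pm$, and $(m-\frac12)\pi$ at the larger. This is a descent, and (a) is proved.
\smallskip

\noindent{\bf Step III:} {\em We show that if $\beta$ has a strict descent, then such orbits exist.}

By shifting $\theta_1,\theta_2$ by $\pi$ if necessary, and adding a multiple of $2\pi$ to $\beta$, we may take $m=0$. Passing to a subinterval, we may assume that for some $\eps\in(0,\pi/2)$,
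\[
\beta(\theta_1)=\tfrac\pi2+\eps,\qquad\beta(\theta_2)=-\tfrac\pi2-\eps,\qquad|\beta|\le\tfrac\pi2+\eps\ \text{ on }[\theta_1,\theta_2].
\]
Choose $\theta_0\in(\theta_1,\theta_2)$ with $\beta(\theta_0)=0$. Draw $\theta$ horizontally and $\rho$ vertically. Let $\mathcal R:=[\theta_1,\theta_2]\times(-\infty,\rho_0]$, and let $J$ be its top edge. For all sufficiently negative $\rho_0$, the field \eqref{E:sys} behaves as follows on $\mathcal R$:
\begin{itemize}
\item it points up and to the left on the left edge, and down and to the left on the right edge;
\item it crosses the line $\theta=\theta_0$ from left to right;
\item wherever it is horizontal, it points to the right.
\end{itemize}
Suppose that $\mathcal R$ contains no complete orbit. We first note:
\begin{equation}\label{E:right}
\text{an orbit arc in $\mathcal R$ with both ends on $J$ ends to the right of where it starts.}
\end{equation}
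Indeed, the arc is simple, and a semicircle above $J$ closes it to a Jordan curve. At its lowest point the curve moves to the right, so it is oriented counterclockwise. Hence the semicircle is traversed from right to left.

Let $J_+$ be the set of points of $J$ whose forward half-orbit stays in $\mathcal R$. Define $J_-$ in the same way for backward half-orbits. These sets are closed and disjoint. The right end of $J$ lies in $J_+$: its forward orbit cannot cross the right edge or the line $\theta=\theta_0$, and it cannot return to $J$, by \eqref{E:right}. In the same way, the left end of $J$ lies in $J_-$. So there are points $a\in J_-$ and $b\in J_+$, with $a$ to the left of $b$, such that no point between them belongs to $J_+\cup J_-$.

Consider the backward half-orbit of $a$ and the forward half-orbit of $b$. They are disjoint, and $\rho\to-\infty$ along both. Otherwise $\mathcal R$ would contain a complete orbit, either one through $a$ and $b$ or one through a limit point. By \eqref{E:right}, these half-orbits and the segment $[a,b]$ form a simple curve. It bounds an unbounded region $\Omega\subset\mathcal R$.

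Choose points $p_j\in\Omega$ with $\rho\to-\infty$. An orbit can leave $\Omega$ only through $[a,b]$. The orbit of $p_j$ must leave $\Omega$ in at least one direction of time. If it left in only one, the exit point would lie in $J_+\cup J_-$, and $p_j$ would lie on one of the two bounding half-orbits. So the orbit of $p_j$ contains an arc through $p_j$, lying in $\overline\Omega$, from a point $a_j\in[a,b]$ to a point $b_j\in[a,b]$.

By \eqref{E:right}, $a_j$ lies to the left of $b_j$. The field has unit speed, so the durations of these arcs tend to infinity. Hence every limit point of $\{a_j\}$ lies in $J_+$, and every limit point of $\{b_j\}$ lies in $J_-$. This forces $a_j\to b$ and $b_j\to a$, which is a contradiction. So $\mathcal R$ contains a complete orbit, and (b) follows from Step I.\qed

\end{document}
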